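\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uA}{\underline{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
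\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Mum}{\mathrm{Mum}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Eisenstein measure beyond the ordinary locus]{The vector-weight $p$-adic Eisenstein measure beyond the ordinary locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Eischen's $p$-adic interpolation of vector-weight Eisenstein series on unitary groups of signature $(n,n)$ to every prime $p$ and to abelian varieties with arbitrary good reduction. At each such abelian variety, a distribution interpolates the Siegel Eisenstein series as their scalar weight varies. When the whole vector weight varies, we determine the radius of interpolation, up to a bounded factor, along a chain of $p$-isogenies starting from any non-ordinary point. We also prove that a bounded measure exists exactly at the ordinary points with their canonical structures.
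\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An Eisenstein measure records the congruences between Eisenstein series of different weights. Katz obtained $p$-adic $L$-functions of CM fields by evaluating such a measure at ordinary CM points \cite{Kat78}. For the group $U(n,n)$ attached to a CM extension $K/E$, Eischen constructed a measure whose moments are the vector-weight forms $D_\zeta G_{k,F}$ \cite[Section 5]{Eis14}. Here $G_{k,F}$ is a Siegel Eisenstein series of weight $k\geq n$ attached to a locally constant function $F$, and $D_\zeta$ is the Maass--Shimura operator attached to a polynomial $\zeta$ on $n\times n$ matrices.

Eischen's theorem assumes that $p$ is unramified in $K$ and that the primes of $E$ above $p$ split. It gives congruences only at ordinary abelian varieties. The last restriction is the serious one. Congruences between $q$-expansions do not depend on how $p$ decomposes, but as soon as one prime above $p$ fails to split, the CM points coming from $U(n)\times U(n)$ are all non-ordinary.

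This paper removes these restrictions, for all $n$ and all $K$. There are three main results.
\begin{enumerate}
\item Theorem \ref{thm:global} concerns a fixed abelian variety with good reduction, of any Newton polygon. For each $\zeta$, the values of $D_\zeta$ on Siegel Eisenstein series of all weights $k>2n$ and all $p$-power levels are the moments of one distribution. It integrates the functions that are locally analytic in a Hodge--Tate period.
\item Theorem \ref{thm:measure} lets $k$ and $\zeta$ vary together. Every abelian variety with good reduction starts a chain $x_0,x_1,x_2,\ldots$ of $p$-isogenous points. The values $D_\zeta G_{k,F}(x_r)$ are the moments of a functional on the functions analytic on discs of radius $p^{-s}$, for all $s\leq r-c$. Its norm is bounded independently of $r$ and $s$. At ordinary points the limit $s\to\infty$ gives back a bounded measure.
\item Theorem \ref{thm:sharp} shows that this is optimal. If $x_0$ is not ordinary, no such functional exists for $s\geq r+c'$. A bounded measure exists if and only if the point is ordinary and carries its canonical level structure and its unit root splitting.
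\end{enumerate}
In particular, the most optimistic extension of Eischen's theorem, a bounded measure at every CM point, fails at \emph{every} non-ordinary point, whatever $p$-adic periods one chooses.

We work on a connected component of the Shimura variety, where the second weight $\nu$ of \cite{Eis14} plays no role. We take the auxiliary tame level to be nontrivial and divisible by the ramified primes away from $p$. Section \ref{sec:compare} compares our series with Eischen's.

\subsection{Applications and context}

The measure of \cite{Eis14} is an ingredient of the $p$-adic $L$-functions of \cite{EHLS}. Its later versions, for other signatures \cite{EFMV} and for $P$-ordinary families \cite{Mar}, keep the splitting hypothesis and stay on the ordinary locus.

The closest earlier result is Theorem C of Graham, van Hoften and Howe \cite{GHH25}. For $n=1$, $E=\QQ$ and $p>3$, they extend Katz's one-variable Eisenstein measure over the whole modular curve, building on \cite{Kat77, ST}. At CM points, Kings and Sprang \cite{KS26} interpolate Hecke $L$-values at non-ordinary primes, and D.~Liu \cite{Liu26} applies their classes to mirabolic Eisenstein series on $\GL_n$. All these constructions start from a function or a cohomology class on the abelian variety itself, such as the Weierstrass $\wp$-function. We know of no such object for Siegel Eisenstein series when $n\geq2$, and our method does not use one.

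Passing to CM points of $p$-power conductor, as we do with the chain $x_r$, is an idea used by Andreatta and Iovita for $\GL_2$ \cite{AI}. Maass--Shimura operators acting on a given nearly overconvergent form, or on the $\mu$-ordinary Igusa tower, are interpolated in \cite{GPR, GHH26}. For $U(n,n)$ the $\mu$-ordinary locus is the ordinary locus. Here the Eisenstein series varies too, and the estimates are uniform over all Newton strata.

Our results give congruences for the values that enter the doubling method at inert and ramified primes. We do not compute zeta integrals, and so we do not construct $p$-adic $L$-functions.

\subsection{Overview and structure of the paper}

Section \ref{sec:conv} fixes notation and recalls the Hodge--Tate period matrix. In Section \ref{sec:eis} we attach Eisenstein series to functions on a cone over the $p$-adic isotropic Grassmannian. This is the space used by Braverman and Kazhdan \cite{BK}, and it lets us compute $q$-expansions at all the $p$-adic translates of a cusp. Section \ref{sec:diff} describes the differential operators by Taylor series.

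Section \ref{sec:max} supplies a replacement for the $q$-expansion principle. A polynomial in modular forms, their derivatives and Hodge--Tate periods is bounded everywhere by its $q$-expansions. The loss is exponential in the weight and independent of the level at $p$. The proof combines the finite-level approximation of the Hodge--Tate map, as in \cite{Sch}, with an intersection-theoretic argument familiar from Izumi's inequality \cite{BFJ}.

The main theorems are proved in Section \ref{sec:main}. The notion of frequency used there is modelled on the microlocalized vectors of the orbit method \cite{NV}. Section \ref{sec:remarks} relates the results to the split case and to the case $n=1$.

\section{Conventions and Background}\label{sec:conv}

\subsection{Conventions}

Let $K$ be a CM field, $E$ its maximal totally real subfield, $n\geq 1$ an integer and $p$ any prime. Put
\[ d=[E:\QQ],\qquad \delta=n^2d,\qquad k_0=2n+1. \]
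Embed $\Qbar$ in $\CC$ and in $\Cp$, normalize $|p|=p^{-1}$, and trivialize $\ZZ_p(1)$ by the roots of unity $e^{2\pi i/p^m}$. The norm $\|\cdot\|$ of a matrix or a polynomial is the largest $p$-adic absolute value of its entries or coefficients. Choose a CM type $\Sigma$. The letter $\sigma$ runs over $\Sigma$, and $\tau$ runs over all embeddings of $K$.

Write $E_p=E\otimes\QQ_p$, $K_p=K\otimes\QQ_p$, $\OO_p=\OO_E\otimes\ZZ_p$ and $\OO_{K,p}=\OO_K\otimes\ZZ_p$. Let $\N$ be the norm from $E$ to $\QQ$ and $\epsilon$ the quadratic character of $K/E$. Let $U$ be the group of totally positive units of $E$, with closure $\overline U\subset\OO_p^\times$. Let $\e=\prod_v\e_v$ be the character of $\mathbb A_E/E$ with $\e_v(x)=e^{2\pi ix}$ at real places, and put $\e_p=\prod_{v\mid p}\e_v$.

We write $g^*={}^t\bar g$, and $\Her_n$ for hermitian matrices. Put $\Lambda=\Her_n(\OO_{K,p})$, and let $\Lambda^*$ be its dual lattice for $\e_p(\tr\beta b)$. Define $\Lambda^*_{2n}$ in the same way in size $2n$. At finite places, Haar measures give volume $1$ to the integral hermitian matrices and to the units.

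\subsection{Background concerning automorphic forms on unitary groups}

\subsubsection{The Shimura variety}
Let $J=\left(\begin{smallmatrix}0&-1_n\\1_n&0\end{smallmatrix}\right)$, and let $G=SU(n,n)$ be the group over $E$ defined by $gJg^*=J$ and $\det g=1$. It acts on the space of row vectors $W=K^{2n}$. We write $g_{ij}$ for the $n\times n$ blocks of $g$. Put $L=\OO_K^{2n}$, $W_0=0\oplus K^n$ and $L_0=L\cap W_0$. Let $P$ be the stabilizer of $W_0$, and put $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Let $\cK\subset G(E_p)$ be the stabilizer of $L\otimes\ZZ_p$, and $\cK(m)$ its principal congruence subgroup of level $p^m$.

Fix an integer $N_0\geq3$ prime to $p$. Let $\Gamma\subset G(E)$ consist of the elements that are integral away from $p$ and congruent to $1$ modulo $N_0$. Let $\mathcal H$ be the product of $d$ hermitian upper half spaces of degree $n$. By strong approximation,
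\[ \Sh_m(\CC)=\Gamma\backslash(\mathcal H\times G(E_p))/\cK(m) \]
is connected. It is a component, defined over $\Qbar$ and of dimension $\delta$, of the PEL moduli space attached to $L$. The cover $\Sh_m\to\Sh_0$ is Galois with group $\cK/\cK(m)$.

A geometric point $\uA$ of $\varprojlim\Sh_m$ consists of an abelian variety $A$ with PEL structure and an isomorphism $T_pA\cong L\otimes\ZZ_p$. The group $G(E_p)$ acts on the right through quasi-isogenies. We use these to identify the Lie algebras, and the de Rham cohomology groups, of $\uA$ and $\uA g$. The abelian variety at $(z,1)$ is a quotient of the torus $L_0\otimes\CC^\times$.

A \emph{frame} $e$ is a choice of a basis $(e_{\tau,i})_{1\leq i\leq n}$ of each eigenspace $(\Lie A)_\tau$. The group $\prod_\tau\GL_n$ acts on frames on the left, and we put $\det_\Sigma\Omega=\prod_\sigma\det\Omega_\sigma$. A modular form $f$ of weight $k$ satisfies $f(\uA,\Omega e)=(\det_\Sigma\Omega)^kf(\uA,e)$. The standard basis of $L_0$ gives a frame $e_\can$ of $\Lie(L_0\otimes\mathbb G_m)$. Evaluating at it gives the usual holomorphic function
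\[ f(z,g)=\sum_{\beta\in\Her_n(K)}c(\beta,g;f)\,q^\beta,\qquad q^\beta=e^{2\pi i\sum_\sigma\tr(\sigma(\beta)z_\sigma)}. \]

A \emph{splitting} is a $K$-linear projection $u$ of $H^1_{dR}(A)$ onto $\omega_A$ whose kernel is isotropic for the polarization.

\subsubsection{Test objects and Hodge--Tate periods}
Let $C$ be a complete algebraically closed extension of $\Cp$. A \emph{test object} over $C$ is a triple $x=(\uA,e,u)$, where $A/C$ has good reduction, $e$ is a frame and $u$ is a splitting. Unless we say otherwise, $C=\Cp$. The abelian scheme over $\OO_C$ puts norms on $\Lie A$ and $H^1_{dR}(A)$. The \emph{size} of $x$ is
\[ \|x\|=\max\bigl(1,\ \|u\|,\ \max_{\tau,i}\|e_{\tau,i}\|\bigr). \]

The Hodge--Tate sequence embeds $\Lie A$ as a $K$-stable Lagrangian subspace of $T_pA\otimes C=\bigoplus_\tau C^{2n}$. Let $\Pi_\tau(x)=(\Pi_{1,\tau}\ \ \Pi_{2,\tau})$ be the $n\times2n$ matrix whose rows are the images of the $e_{\tau,i}$. It has rank $n$, and
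\begin{equation}\label{eq:Pi}
\Pi_\tau(\uA g,\Omega e)=\Omega_\tau\,\Pi_\tau(\uA,e)\,\tau(g).
\end{equation}
We call $x$ \emph{normalized} if $\Pi_{2,\tau}=1_n$ for all $\tau$. Open subgroups of $\cK$ are Zariski dense in $\prod_\sigma\SL_{2n}$. Hence, after translating $\uA$ by a suitable element of $\cK$, there is a unique frame making $x$ normalized.

Put $\eta=\diag(p1_n,p^{-1}1_n)$, and for $r\in\ZZ$ define
\begin{equation}\label{eq:chain}
x_r=(\uA\eta^r,\,p^re,\,u),\qquad\text{so that}\qquad \Pi_\tau(x_r)=(p^{2r}\Pi_{1,\tau}\ \ \Pi_{2,\tau}).
\end{equation}
A normalized $x$ is \emph{canonical} if $A$ is ordinary, $W_0\otimes\QQ_p$ is the rational Tate module of $A[p^\infty]^\circ$, and $u$ is the unit root splitting.

\begin{lem}\label{lem:ord}
We have $\Pi_{1,\sigma}=0$ for all $\sigma\in\Sigma$ if and only if $A$ is ordinary and $W_0\otimes\QQ_p$ is the rational Tate module of $A[p^\infty]^\circ$. Canonical test objects have uniformly bounded size. If $x$ is canonical, so is every $x_r$.
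\end{lem}
\begin{proof}
The $\sigma$-components of a $K$-stable Lagrangian determine its $\bar\sigma$-components. So the first condition says that $\Lie A=W_0\otimes C$. The equivalence now follows from the classification of $p$-divisible groups over $\OO_C$ by their Hodge--Tate filtrations \cite[Theorem B]{SW}. For ordinary $A$, the Hodge--Tate map identifies the integral Lie algebra with $T_p(A[p^\infty]^\circ)\otimes\OO_C$. The unit root splitting is integral and commutes with isogenies. The other assertions follow.
\end{proof}

\subsubsection{The Mumford object}\label{sec:mum}
Choose a rational polyhedral cone of dimension $\delta$ inside the cone of totally positive hermitian matrices. Let $\OO$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$. Consider power series over $\OO$ in the $q^\beta$, with $\beta$ in the dual cone and in the lattice dual to $N_0p^m\Her_n(\OO_K)$. Let $R_m$ be this ring with the monomials inverted. Mumford's construction \cite[Chapter III]{FC} gives an abelian scheme over $R_0$, a quotient of $L_0\otimes\mathbb G_m$. After enlarging $\OO$, it defines a point of $\Sh_m$ over $R_m[1/p]$.

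The supremum of the absolute values of the coefficients is a multiplicative norm on these rings. Embed them all isometrically in one complete algebraically closed field $\mathbb K\supset\Cp$. We obtain a point $\Mum$ of $\varprojlim\Sh_m$ over $\mathbb K$, with good reduction. For $f$ defined over $\Qbar$ and $g\in\cK$,
\begin{equation}\label{eq:mum}
f(\Mum\,g,e_\can)=\sum_\beta c(\beta,g;f)q^\beta,\qquad \Pi_\tau(\Mum\,g,e_\can)=(0\ \ 1_n)\,\tau(g).
\end{equation}
The first formula is the comparison of algebraic and analytic $q$-expansions \cite{Lan12}. In particular the coefficients are $p$-adically bounded. The second holds because the connected part of the $p$-divisible group is $L_0\otimes\mu_{p^\infty}$.

\section{Eisenstein series on unitary groups}\label{sec:eis}

Let $\cC$ be the set of bottom rows $(g_{21}\ g_{22})$ of elements $g\in G(E_p)$, modulo left multiplication by $\SL_n(K_p)$. Write $[g]$ or $[g_{21}\ g_{22}]$ for the class. The group $G(E_p)$ acts on $\cC$ on the right. An element $a\in E_p^\times$ acts on the left, through any matrix of determinant $a$. The points $a\cdot[1\ b]$, with $b\in\Her_n(K_p)$, form an open subset isomorphic to $E_p^\times\times\Her_n(K_p)$. We call it the big cell.

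A \emph{test function} is a locally constant, compactly supported function $\phi:\overline U\backslash\cC\to\Qbar$. Put $(g\phi)(\gamma)=\phi(\gamma g)$ and
\[ W_\beta(\phi)(a)=\int_{\Her_n(K_p)}\phi(a\cdot[1\ b])\,\e_p(-\tr\beta b)\,db. \]
The integrand has compact support. If $F$ is a locally constant, compactly supported $\Qbar$-valued function on $(E_p^\times/\overline U)\times\Her_n(K_p)$, Fourier inversion gives a unique test function $\phi_F$ supported in the big cell with $W_\beta(\phi_F)(a)=F(a,\beta)$.

We fix the following \emph{tame data}:
\begin{itemize}
\item a nonempty finite set $S$ of primes of $E$ not dividing $p$, containing all such primes at which $K/\QQ$ is ramified;
\item for each $v\in S$, a nonzero $\ZZ$-valued Schwartz function $\Phi_v$ on $\Her_n(K_v)$;
\item a fractional ideal $\fc$ of $E$ prime to $p$.
\end{itemize}
Formula \eqref{eq:t} below defines numbers $t(\beta,\fa)\in\ZZ_{(p)}$, for $\beta$ totally positive (written $\beta>0$) and $\fa$ a fractional ideal prime to $p$. For $a\in E^\times$, the symbol $t(\beta,a\fc)$ refers to the prime-to-$p$ part of $a\fc$. We take $N_0$ sufficiently divisible in terms of the tame data.

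\begin{thm}\label{thm:eis}
Let $k$ be an integer and $\phi$ a test function. Assume one of the following:
\begin{enumerate}
\item[(i)] $k>2n$;
\item[(ii)] $k\geq n$ and $\phi=\phi_F$, with $F$ supported where $\beta\in\GL_n(K_p)$.
\end{enumerate}
Then there is a modular form $\cE_k(\phi)$ of weight $k$ over $\Qbar$, linear in $\phi$, such that for all $\beta>0$ and $g\in G(E_p)$,
\begin{equation}\label{eq:coeff}
c(\beta,g;\cE_k(\phi))=\sum_{a\in E^\times/U}t(\beta,a\fc)\,W_\beta(g\phi)(a)\,\N(a)^{k-2n}.
\end{equation}
The sum is finite. The coefficients at singular $\beta$ vanish for all $g$ in case \textup{(i)}, and for $g\in P(E_p)$ in case \textup{(ii)}. In both cases the following holds.
\begin{enumerate}
\item[(iii)] If $g\phi$ is an eigenvector of $n(p^r\Lambda)$ with character $\e_p(\tr yb)$, then $c(\beta,g;\cE_k(\phi))=0$ unless $\beta\in y+p^{-r}\Lambda^*$.
\end{enumerate}
\end{thm}

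We put $G_{k,F}=\cE_k(\phi_F)$. Thus
\begin{equation}\label{eq:GkF}
G_{k,F}(z,1)=\sum_{\beta>0}\ \sum_{a\in E^\times/U}t(\beta,a\fc)\,F(a,\beta)\,\N(a)^{k-2n}\,q^\beta.
\end{equation}
The rest of this section proves Theorem \ref{thm:eis}.

\subsection{The Siegel sections}
Let $\chi$ be a Hecke character of $E$ of finite order, unramified outside $p\infty$, with $\chi_v=\mathrm{sgn}^k$ at each real place. Let $I_v(\chi,s)$ be the space of smooth functions on $G(E_v)$ satisfying
\[ f(hg)=\chi_v(\det h_{22})^{-1}|\det h_{22}|_v^{-s}f(g),\qquad h\in P(E_v). \]
Here $\det h_{22}\in E_v^\times$. Put $W_\beta(f)=\int f(Jn(b))\e_v(-\tr\beta b)\,db$. This integral and the Eisenstein series converge absolutely for $\mathrm{Re}(s)>2n$. At a finite place and for nonsingular $\beta$, the integral stabilizes on large lattices \cite{Kar}. It therefore takes a section that is a Laurent polynomial in $q_v^{-s}$ to a Laurent polynomial, where $q_v=\N v$. We now choose a section of $\bigotimes_vI_v(\chi^{-1},s)$.

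\subsubsection{At $\infty$}
Take $\prod_\sigma j_\sigma^{-k}|j_\sigma|^{k-s}$, where $j_\sigma=\det(g_{21}i+g_{22})$ at the place $\sigma$. For nonsingular $\beta$, its contribution to the $\beta$-th Fourier term on $\mathcal H$ is entire in $s$. At $s=k\geq n$ it equals $C_k\N(\det\beta)^{k-n}q^\beta$ if $\beta>0$ and $0$ otherwise, with $C_k\neq0$. If $k>2n$, it also vanishes at $s=k$ for singular $\beta$. See \cite{Shi82} and \cite[Section 18]{Shi97}. We absorb into $C_k$ the constant relating the local and global Haar measures.

\subsubsection{Away from $p$ and $\infty$}\label{sec:tame}
For $v\in S$, take the section supported on $PJn(\Her_n(K_v))$ with $W_\beta(f_v)=\Phi_v(\beta)$. It is fixed by an open subgroup independent of $\chi$ and $s$. Let $P_{\beta,v}$ be the constant polynomial $\Phi_v(\beta)$.

For the remaining $v\nmid p\infty$, take the spherical section. For nonsingular $\beta$,
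\[ W_\beta(f_v)=P_{\beta,v}(X)\prod_{i=0}^{n-1}\bigl(1-\epsilon(v)^iq_v^iX\bigr),\qquad X=\chi(v)^{-1}q_v^{-s}, \]
with $P_{\beta,v}\in\ZZ[X]$ \cite[Theorem 13.6]{Shi97}. This polynomial vanishes unless $\beta$ is integral at $v$. In that case it has constant term $1$, and its functional equation shows that it has degree $\ord_v\det\beta$; see \cite[Sections 2--3]{Ike}.

\subsubsection{At $p$}
Write $I_p=\bigotimes_{v\mid p}I_v$, and use the subscript $p$ similarly for $\chi$, $\epsilon$ and $|\cdot|$. Define
\[ f_{\phi,s}(g)=\int_{E_p^\times}\phi(a\cdot[g])\,\chi_p(a)|a|_p^s\,d^\times a\ \in I_p(\chi,s). \]
Then $W_\beta(f_{\phi,s})$ is the Mellin transform of $W_\beta(\phi)$. For nonsingular $\beta$ it is a Laurent polynomial, place by place and for every local character. Hence $W_\beta(\phi)$ has compact support in $E_p^\times$.

We use the local functional equation of Kudla and Sweet \cite[Section 3]{KS97}; see also \cite[Section 3]{Ike}. It is stated for $U(n,n)$ and restricts to $G$. It says that a scalar multiple $M^*(s):I_p(\chi,s)\to I_p(\chi^{-1},2n-s)$ of the standard intertwining operator, meromorphic in $s$, satisfies
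\[ W_\beta\circ M^*(s)=\epsilon_p(\det\beta)^{n-1}\chi_p(\det\beta)^{-1}|\det\beta|_p^{n-s}\,W_\beta \]
for all nonsingular $\beta$. Our section at $p$ is $f_p=M^*(2n-s)f_{\phi,2n-s}$. Its translates have entire $W_\beta$ for nonsingular $\beta$.

The section $f_p$ has no pole with $\mathrm{Re}(s)>2n$. Indeed, the leading coefficient at such a pole would be a section $f'$ with $W_\beta(f')=0$ for all nonsingular $\beta$. The integrable function $b\mapsto f'(Jn(b))$ would then have zero Fourier transform. So $f'$ would vanish on a dense subset of $G(E_p)$, which is absurd.

\subsection{Global Fourier coefficients}
Let $E_\chi(s)$ be the Eisenstein series of this section, multiplied by $C_k^{-1}\prod_{i=0}^{n-1}L^{S,p}(s-i,\chi^{-1}\epsilon^i)$. It is meromorphic in $s$, and it is linear and $G(E_p)$-equivariant in $\phi$. Equivariance gives (iii). Since $S\neq\emptyset$, only the big cell contributes to the Fourier coefficients at $(z,g)$. They are therefore products of the local integrals above.

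In case (i), $E_\chi(k)$ converges and is a holomorphic form whose coefficients are supported on $\beta>0$. In case (ii), write $F$ as a sum of functions each supported on one coset of some $p^j\Lambda^*$ consisting of nonsingular matrices. By (iii), the singular coefficients of $E_\chi(s)$ vanish for $g\in P(E_p)$. The others are entire in $s$. By strong approximation, an automorphic form is determined by its Fourier expansion at $g=1$. Applying this to the leading Laurent coefficient shows that $E_\chi(s)$ is regular at $s=k$. Its value there is again a holomorphic form.

For $\beta>0$, let $\fd_\beta$ be the prime-to-$p$ part of the ideal $(\det\beta)$. Write
\[ \prod_{v\nmid p\infty}P_{\beta,v}(X_v)=\sum_\fa b_\beta(\fa)\prod_vX_v^{\ord_v\fa}, \]
and define
\begin{equation}\label{eq:t}
t(\beta,\fa)=\epsilon_p(\det\beta)^{n-1}\,b_\beta(\fd_\beta\fa^{-1})\,\N\fa^{2n}\,\N\fd_\beta^{-n}.
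\end{equation}
We have $\chi_p(\det\beta)^{-1}=\chi(\fd_\beta)$ and $\N(\det\beta)|\det\beta|_p=\N\fd_\beta$. Multiplying the local factors therefore gives
\[ c(\beta,g;E_\chi(k))=\sum_\fa t(\beta,\fa)\chi(\fa)\N\fa^{k-2n}\int_{E_p^\times}W_\beta(g\phi)(a)\,\chi_p(a)|a|_p^{2n-k}\,d^\times a. \]
Only finitely many $\chi$ give a nonzero section. Let $h^+$ be the narrow class number of $E$, and set
\[ \cE_k(\phi)=\frac{2^d}{h^+}\,\N\fc^{2n-k}\sum_\chi\chi(\fc)^{-1}E_\chi(k). \]
View the coefficient of $E_\chi(k)$ as an integral over the finite id\`eles. Orthogonality of characters on a narrow ray class group picks out the principal id\`eles $a\in E^\times/U$, translated by $\fc$. The condition on $\chi$ at infinity gives $a$ the weight $\mathrm{sgn}(\N a)^k$, which combines with the id\`ele norm to give $\N(a)^{k-2n}$. This proves \eqref{eq:coeff}. The coefficients at $g=1$ are algebraic, so $\cE_k(\phi)$ is defined over $\Qbar$ by the $q$-expansion principle in characteristic $0$. \qed

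\section{Differential Operators}\label{sec:diff}

We use the description of the Maass--Shimura operators by Taylor series; compare \cite[Sections 12--13]{Shi00}, \cite{Eis12} and \cite{GHH26}.

Let $x=(\uA,e,u)$ be a triple over a field of characteristic $0$. Trivialize $H^1_{dR}$ on the formal neighbourhood of $\uA$ by the Gauss--Manin connection. The Hodge filtration becomes the graph of a map $\omega_A\to\ker u$. Using the polarization, write its $\sigma$-component as $\sum_{i,j}X_{\sigma,ij}\,e_{\bar\sigma,i}\otimes e_{\sigma,j}$. By the Kodaira--Spencer isomorphism, $X=(X_\sigma)$ is a system of formal coordinates. The projection $u$ trivializes the Hodge bundle on this neighbourhood. So a modular form $f$ has a Taylor series $f_x(X)$.

Traces of $\Sigma$-tuples of matrices are summed over $\Sigma$, and determinants are multiplied. Let $\zeta$ be a polynomial in $y=(y_\sigma)\in\prod_\sigma M_n$. Let $\zeta(\partial)$ be the constant coefficient operator with $\zeta(\partial)e^{\tr yX}=\zeta(y)e^{\tr yX}$, and put
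\[ D_\zeta f(x)=\bigl(\zeta(\partial)f_x\bigr)(0). \]
Over $\CC$, with the frame $e_\can$ and the Hodge splitting, these are Shimura's operators $D_k(\zeta)$, normalized by powers of $2\pi i$. As $\zeta$ runs through an irreducible representation, the $D_\zeta f$ are the components of a vector-weight form. At a canonical test object they are the $p$-adic operators $\theta(\zeta)$.

We need four properties. Let $f$ have weight $k$.

First, if $D_\zeta f(x)=0$ for one $x$ and all $\zeta$, then $f=0$, because $\Sh_m$ is connected.

Second, put $\zeta^\Omega(y)=\zeta\bigl((\Omega_\sigma y_\sigma{}^t\Omega_{\bar\sigma})_\sigma\bigr)$. A change of frame gives
\begin{equation}\label{eq:frame}
D_\zeta f(\uA,\Omega e,u)=({\det}_\Sigma\Omega)^k\,D_{\zeta^\Omega}f(\uA,e,u).
\end{equation}

Third, use coordinates in which the Hodge filtration is spanned by the columns of $\binom X1$ and $\ker u$ by those of $\binom10$. Every splitting is of the form $u_Y$, with kernel spanned by $\binom1{-Y}$, for a unique $Y\in\prod_\sigma M_n$. For $x'=(\uA,e,u_Y)$, the identity $\binom X{1-YX}=\binom{X(1-YX)^{-1}}{1}(1-YX)$ gives
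\begin{equation}\label{eq:split}
f_{x'}(X)=\det(1-YX)^{-k}\,f_x\bigl(X(1-YX)^{-1}\bigr).
\end{equation}
Thus $D_\zeta f$ is a polynomial in $(e,u)$ of degree at most $ndk+3\deg\zeta$.

Fourth, on $\mathcal H$ there is a horizontal splitting $u_\can$ whose kernel annihilates $L_0$. For $(e_\can,u_\can)$ the coordinate at $z$ is $X=2\pi i(z'-z)$; this fixes our sign for the polarization. Hence at the Mumford object
\begin{equation}\label{eq:taylor}
f_{(\Mum\,g,\,e_\can,\,u_\can)}(X)=\sum_\beta c(\beta,g;f)\,q^\beta e^{\tr\beta X},
\end{equation}
where $\beta$ is identified with $(\sigma(\beta))_\sigma$.

\begin{lem}\label{lem:scale}
Let $G_{k,F}$ be as in Theorem \ref{thm:eis}, and put $F^{[r]}(a,\beta)=F(a,p^{2r}\beta)$ and $\zeta^{[r]}(y)=\zeta(p^{2r}y)$. Then
\[ D_\zeta G_{k,F}(x_r)=D_{\zeta^{[r]}}G_{k,F^{[r]}}(x). \]
\end{lem}
\begin{proof}
We have $[1\ b]\eta^r=p^{rn}\cdot[1\ p^{-2r}b]$. It follows that $(\eta^r\phi_F)(\gamma)=p^{-2r\delta}\phi_{F^{[r]}}(p^{rn}\cdot\gamma)$. Replacing $a$ by $p^{-rn}a$ in \eqref{eq:coeff} gives $G_{k,F}(z,\eta^r)=p^{-rndk}G_{k,F^{[r]}}(z,1)$. So the translate of $G_{k,F}$ by $\eta^r$ is $p^{-rndk}G_{k,F^{[r]}}$. Now apply \eqref{eq:frame} with $\Omega=p^r$.
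\end{proof}

\section{A maximum principle}\label{sec:max}

Consider a function on test objects given by a finite sum
\begin{equation}\label{eq:Q}
Q(x)=\sum_iR_i(\Pi(x))\,D_{\zeta_i}f_i(x).
\end{equation}
Here $R_i$ and $\zeta_i$ are polynomials over $\overline{\QQ}_p$, and $f_i$ is a modular form over $\Qbar$ of weight $k_i\geq0$ and of any level at $p$. We say that $Q$ has \emph{degree at most $w$} if $\deg R_i+ndk_i+3\deg\zeta_i\leq w$ for all $i$. At the Mumford object, $u_Y$ is always taken relative to $u_\can$.

\begin{prop}\label{prop:max}
There is a constant $c_0\geq1$, depending only on $K,n,p,N_0$, with the following property. For every $Q$ of degree at most $w$ and every test object $x$,
\[ |Q(x)|\leq(c_0\|x\|)^w\,\sup\bigl|Q(\Mum\,g,\ \Omega e_\can,\ u_Y)\bigr|. \]
The supremum is over $g\in\cK$ and over $\Omega,Y$ with entries in $\mathbb K$ of absolute value at most $c_0$.
\end{prop}

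\begin{proof}
\emph{Step 1: an integral model.} Let $\OO$ be as in Section \ref{sec:mum}, with uniformizer $\varpi$. We use the models obtained by normalization in \cite[Sections 6 and 12]{Lan16}, which exist for every $p$. After base change, normalization and passage to a component, they give a normal flat projective $\OO$-scheme $\overline\cS$ and an open subscheme $\cS$ with these properties:
\begin{itemize}
\item $\cS$ has generic fibre $\Sh_0$, is finite over a Siegel moduli scheme, and carries an extension of the universal abelian scheme;
\item the fibres of $\overline\cS\setminus\cS$ have dimension at most $(n-1)^2d$, because the boundary strata are flat.
\end{itemize}
Points with good reduction extend to integral points of $\cS$. If $n=d=1$, we take for $\cS$ the smooth model of the modular curve of level $N_0$.

Let $\mathcal T\to\cS$ be the affine bundle of pairs $(\tilde e,\tilde u)$. Here $\tilde e=(\tilde e_{\tau,i})$ is any family of $2nd$ sections of $\Lie A$, and $\tilde u$ is any linear projection of $H^1_{dR}$ onto $\omega_A$. Let $\cN$ be the vector bundle of affine-linear functions on $\mathcal T$. Then $\Sym^w\cN$ is the bundle of polynomial functions of degree at most $w$. At an $\OO_C$-point of $\cS$, its lattice norm is the supremum norm on the integral points of $\mathcal T$.

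On the generic fibre, let $\varepsilon_\tau$ be the idempotents of the action of $K$, and let $\dagger$ be the adjoint for the polarization. The formulas
\[ e_{\tau,i}=\varepsilon_\tau\tilde e_{\tau,i},\qquad u=\tfrac12(u'+1-u'^\dagger),\quad\text{where } u'=\textstyle\sum_\tau\varepsilon_\tau\tilde u\varepsilon_\tau, \]
define an affine-linear retraction of $\mathcal T$ onto the pairs consisting of a possibly degenerate frame and a splitting. Pulling back by it, $Q$ gives an element $Q_{\uA}$ of the fibre of $\Sym^w\cN$ at each $\uA$. We have $|Q(x)|\leq\|x\|^w\|Q_{\uA}\|$.

The points $\Mum\,g$, for $g\in\cK$, all lie over one point of $\cS$. There the retraction maps the integral points of $\mathcal T$ to a bounded set of pairs $(\Omega,Y)$. Write $\ord=-\log_p\|\cdot\|$. It is now enough to find $c_1$, independent of $Q$, such that
\begin{equation}\label{eq:goal}
\ord Q_{\uA}\geq a_\infty-c_1w,\qquad\text{where } a_\infty=\inf_{g\in\cK}\ord Q_{\Mum\,g}.
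\end{equation}

\emph{Step 2: approximation at finite level.} Fix an integer $M$. Let $\cS_m$ be the normalization of $\cS$ in $\Sh_m$, taken over a finite extension of $\OO$ over which all the data in \eqref{eq:Q} are defined. The points of $A^\vee[p^m]$ extend over $\cS_m$. Each gives a homomorphism $A[p^m]\to\mu_{p^m}$, and the pullback of $dT/T$ is a section of $\omega_A/p^m$. These sections are the Hodge--Tate map modulo $p^m$.

Lift them over the preimages of the members $\cU$ of a finite affine cover of $\cS$, and substitute the lifts in \eqref{eq:Q}. For $m$ large we get sections $Q_\cU$ of $\Sym^w\cN[1/p]$ on these preimages. They agree modulo $p^M\Sym^w\cN$ with one another, and with $Q_{\uA}$ at every integral point.

For a component $Z$ of the special fibre of $\cS$, put
\begin{equation}\label{eq:aZ}
a_Z=\min\bigl(M-1,\ \min_{Z'}\ord_{Z'}Q_\cU\bigr).
\end{equation}
Here $\cU$ meets $Z$, the $Z'$ are the components of the special fibre of $\cS_m$ above $Z$, and $\ord_{Z'}p=1$. This does not depend on $\cU$. Since $\cS_m$ is normal, $\ord Q_{\uA}\geq\min_Za_Z$ for every $\uA$ with good reduction.

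\emph{Step 3: the component seen by the cusp.} The Kodaira--Spencer map of a Mumford quotient is given by the logarithmic derivatives of its periods \cite[Section III.9]{FC}. Our periods are monomials in $q$. Their exponents generate the dual lattice of $\Her_n(\OO_K)$, because $\Her_n(\OO_K)$ is saturated in $\mathrm{Hom}_\ZZ(L/L_0,L_0)$. So modulo $\varpi$ the Kodaira--Spencer map is injective on the span of the $\delta$ logarithmic derivations of $R_0$. Hence the generic point of $\mathrm{Spec}(R_0/\varpi)$ maps to the generic point of a component $Z_0$ of the special fibre.

The norm of $\mathbb K$ therefore induces the valuation of $Z_0$ on the function field of $\Sh_0$. This valuation extends uniquely after extending scalars to $\overline{\QQ}_p$, because the Gauss norm is Galois invariant. Its extensions to $\Sh_m$ are permuted transitively by $\cK$, so all are induced by points $\Mum\,g$. It follows that $a_{Z_0}\geq\min(M-1,a_\infty)$.

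Letting $M\to\infty$, we see that \eqref{eq:goal} will follow from
\begin{equation}\label{eq:izumi}
|a_Z-a_{Z_0}|\leq c_1w\quad\text{for all }Z,
\end{equation}
with $c_1$ independent of $Q$, $M$ and $m$. If $n=d=1$, there is only one component. We assume from now on that $(n,d)\neq(1,1)$, so that $(n-1)^2d\leq\delta-2$.

\emph{Step 4: reduction to a curve.} Embed $\overline\cS$ in a projective space and intersect it with $\delta-1$ hyperplanes whose coefficients are indeterminates. Regard the result $\cB'$ as a scheme over the discrete valuation ring obtained by localizing the polynomial ring in these indeterminates at $(\varpi)$.

The scheme $\cB'$ is a localization of a vector bundle over $\overline\cS$, so it is normal. It is a flat projective curve. By the dimension bound it misses $\overline\cS\setminus\cS$. Its generic fibre is geometrically irreducible by Bertini's theorem, so its special fibre is connected. Each $Z$ is dominated by a component of that special fibre.

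Let $\cB\to\cB'$ be a projective resolution \cite[Section 8.3]{QLiu}, and write $\mathrm{div}(p)=\sum m_iV_i$ on $\cB$. Choose an ample line bundle $\cL$ on $\cB$ such that the pullback of $\cN$ is a subbundle of a direct sum of copies of $\cL$. Then $\Sym^w\cN$ is a subbundle of a direct sum of copies of $\cL^w$. None of these choices depends on $Q$.

\emph{Step 5: intersection numbers.} Let $\cB_m$ be the normalization of $\cB$ in the pullback of the generic fibre of $\cS_m$. Define $a_i=a_{V_i}$ by \eqref{eq:aZ}, using $\cB_m$. If $V_i$ dominates $Z$, then $a_i=a_Z$. Put $\cD=\sum a_im_iV_i$. We claim that
\begin{equation}\label{eq:nef}
\cD\cdot V_i\leq w\,\cL\cdot V_i\quad\text{for all }i.
\end{equation}
If $a_i=M-1$, then $\cD\cdot V_i=\sum_{j\neq i}(a_j-a_i)m_j\,V_j\cdot V_i\leq0$, and the claim holds.

Otherwise, choose a component $V'$ of the special fibre of $\cB_m$ above $V_i$ and a coordinate $\pi:\Sym^w\cN\to\cL^w$ with $\ord_{V'}\pi(Q_\cU)=a_i$. Let $\ell\geq1$ clear the denominators of the $a_j$. By normality, the $\pi(Q_\cU)^\ell$ are regular local sections of the pullback of $\cL^{w\ell}(-\ell\cD)$ to $\cB_m$. Above $V_j$, two of them differ to order at least $M+(\ell-1)a_j\geq\ell a_j+1$. So they glue modulo $p$. They give a nonzero section of this line bundle on the proper integral curve $V'$. Its degree on $V'$ is therefore nonnegative, which proves \eqref{eq:nef}.

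Since $\sum_im_i\,\cD\cdot V_i=0$, the inequalities \eqref{eq:nef} bound every $|\cD\cdot V_i|$ by a constant times $w$. The special fibre is connected, so the kernel of the intersection form is spanned by $\mathrm{div}(p)$ \cite[Theorem 9.1.23]{QLiu}. Hence $|a_i-a_j|\leq c_1w$ with $c_1$ depending only on $\cB$ and $\cL$. This proves \eqref{eq:izumi}.
\end{proof}

\section{The Eisenstein measure at arbitrary abelian varieties}\label{sec:main}

\subsection{Congruences between Eisenstein series}

Let $\cC^0\subset\cC$ be the image of $\cK$. For a test object $x$, a point $\gamma\in\cC$ and $\xi\in\Her_{2n}(K_p)$, define
\[ h_x(\gamma)=\prod_\sigma\det\begin{pmatrix}\sigma(\gamma)\\ \Pi_\sigma(x)\end{pmatrix},\qquad y_x(\xi)=\bigl(\Pi_\sigma(x)\,\sigma(\xi)\,{}^t\Pi_{\bar\sigma}(x)\bigr)_\sigma. \]
We have $h_x(a\cdot\gamma)=\N(a)h_x(\gamma)$, so $h_x$ is $\overline U$-invariant.

We say that a test function $\phi$ has \emph{frequency $\xi$ at level $r$} if
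\[ \kappa\phi=\e_p\bigl(\tr\xi J(\kappa-1)\bigr)\,\phi\qquad\text{for all }\kappa=g^{-1}n(b)g\text{ with }g\in\cK,\ b\in p^r\Lambda. \]
For such $\kappa$ the matrix $J(\kappa-1)=g^*\diag(0,b)g$ is hermitian, and the trace equals $\tr((g\xi g^*)_{22}\,b)$.

Define a linear form $\lambda_{x,\phi}$ on polynomials in one variable $T$ and in $y$ by
\[ \lambda_{x,\phi}(T^j\zeta)=D_\zeta\cE_{k_0+j}(\phi)(x). \]

\begin{prop}\label{prop:kummer}
For every $B\geq1$ there is a constant $c\geq1$ with the following property. Let $r\geq1$, $\gamma\in\cC^0$ and $\xi\in p^{-2r}\Lambda^*_{2n}$. Let $\phi$ be a test function with $|\phi|\leq1$, supported on $\overline U\gamma\cK(r)$, of frequency $\xi$ at level $r$. Then for every test object $x$ of size at most $B$, every $j\geq0$ and every homogeneous $\zeta$ of degree $l$,
\[ \Bigl|\lambda_{x,\phi}\Bigl((T-h_x(\gamma))^j\,\zeta\bigl(y-y_x(\xi)\bigr)\Bigr)\Bigr|\leq c\,p^{r\delta}\,(cp^{-r})^j\,(cp^r)^l\,\|\zeta\|. \]
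\end{prop}

\begin{proof}
We may assume that $\zeta$ is a monomial. The quantity to be bounded is a function of $x$ of the form \eqref{eq:Q}, of degree at most $nd(k_0+j)+3l$. By \eqref{eq:Pi} and \eqref{eq:frame}, replacing $e$ by $\Omega e$ multiplies it by $(\det_\Sigma\Omega)^{k_0+j}$ and replaces $\zeta$ by $\zeta^\Omega$. So by Proposition \ref{prop:max} it suffices to prove the bound for
\[ x=(\Mum\,g,\ e_\can,\ u_Y),\qquad g\in\cK,\quad\|Y\|\leq c_0. \]
Put $h_0=h_x(\gamma)$ and $y_0=y_x(\xi)$. By \eqref{eq:mum}, $y_0=(g\xi g^*)_{22}$, and $h_x(\gamma')$ is the norm of the determinant of the left block of $\gamma'g^{-1}$. In particular $|h_0|\leq1$, and $|h_x-h_0|\leq p^{-r}$ on the support of $\phi$.

Suppose that $W_\beta(g\phi)(a)\neq0$. Then some point $a\cdot[1\ b]g$ lies in the support of $\phi$, and $h_x$ takes the value $\N(a)$ there. Also, $g\phi$ is an eigenvector of $n(p^r\Lambda)$ with character $\e_p(\tr y_0b)$. This forces $\beta\in y_0+p^{-r}\Lambda^*$. The integrand defining $W_\beta(g\phi)(a)$ is then invariant under $p^r\Lambda$, a lattice of volume $p^{-r\delta}$. Thus
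\begin{equation}\label{eq:support}
|\N(a)-h_0|\leq p^{-r},\qquad\beta-y_0\in p^{-r}\Lambda^*,\qquad|W_\beta(g\phi)(a)|\leq p^{r\delta}.
\end{equation}

By \eqref{eq:coeff}, \eqref{eq:split} and \eqref{eq:taylor}, the quantity to be bounded is
\[ \sum_{\beta>0}q^\beta\sum_at(\beta,a\fc)\,W_\beta(g\phi)(a)\,\N(a)^{k_0-2n}\cdot\bigl(\zeta(\partial)\Xi_{a,\beta}\bigr)(0), \]
where, with $\Delta=\det(1-YX)^{-1}$,
\[ \Xi_{a,\beta}(X)=\Delta^{k_0}\,\bigl(\N(a)\Delta-h_0\bigr)^j\exp\tr\Bigl((\beta-y_0)X+\beta XYX(1-YX)^{-1}\Bigr). \]
By \eqref{eq:support}, $\|\beta-y_0\|=O(p^r)$ and $\|\beta\|=O(p^{2r})$. So there is a constant $c_2$, depending only on $c_0$, $K$ and $p$, such that on the polydisc $\|X\|\leq c_2^{-1}p^{-r}$ we have $|\Delta-1|\leq p^{-r}$ and the argument of $\exp$ has absolute value at most $p^{-2}$. On this polydisc $|\Xi_{a,\beta}|\leq p^{-rj}$. Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
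\bigl|(\zeta(\partial)\Xi_{a,\beta})(0)\bigr|\leq p^{-rj}(c_2p^r)^l\|\zeta\|.
\end{equation}
This holds for all $\|Y\|\leq c_0$, so it bounds the Gauss norm in $Y$ of each term. Finally $|t(\beta,a\fc)|\leq1$ and $|\N(a)|\leq1$. The bound follows.
\end{proof}

\subsection{An Eisenstein distribution at every point}

Let $\cA_x$ be the space of functions on $\overline U\backslash\cC^0$ that are given, near each point $\gamma$, by a convergent power series in $h_x-h_x(\gamma)$. It carries the inductive limit topology described in the proof below.

\begin{thm}[An Eisenstein distribution for every Newton polygon]\label{thm:global}
Let $x$ be any test object and $\zeta$ any polynomial. There is a unique continuous linear form $\mu_{x,\zeta}$ on $\cA_x$ such that
\[ \int\phi\,h_x^{k-k_0}\,d\mu_{x,\zeta}=D_\zeta\cE_k(\phi)(x) \]
for all $k>2n$ and all test functions $\phi$ supported in $\cC^0$. If $\zeta$ is homogeneous of degree $l$, then for $r\geq1$ and $j\geq0$,
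\[ \Bigl|\int_{\overline U\gamma\cK(r)}(h_x-h_x(\gamma))^j\,d\mu_{x,\zeta}\Bigr|\leq c^{1+j+l}\,p^{r(\delta+l-j)}\,\|\zeta\|. \]
The constant $c$ depends on $x$ only through a bound for its size.
\end{thm}

\begin{proof}
The characteristic function of $\overline U\gamma\cK(r)$ has frequency $0$ at level $r$. Take $c$ from Proposition \ref{prop:kummer}. The matrices $\Pi_\tau(x)$ are bounded in terms of $\|x\|$. So after enlarging $c$, the function $h_x$ maps $\overline U\gamma\cK(r)$ into the closed disc of radius $cp^{-r}$ about $h_x(\gamma)$.

Let $\cA_{x,r}$ be the direct sum, over the finitely many sets $\overline U\gamma\cK(r)$, of the Banach algebras of these discs. By Proposition \ref{prop:kummer}, the prescribed values on polynomials extend continuously to $\cA_{x,r}$ and satisfy the stated bound. The extensions are compatible as $r$ grows, because $\cE_k$ is linear and polynomials are dense.

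The function $g\mapsto h_x([g])$ is a nonzero polynomial on $\prod_\sigma\SL_{2n}$, since each $\Pi_\sigma$ has rank $n$. By Zariski density it vanishes on no open subset of $\cK$. Since $h_x(a\cdot\gamma)=\N(a)h_x(\gamma)$, it takes infinitely many values on every nonempty open set. Hence $\cA_{x,r}$ embeds in $\cA_x$, and $\cA_x=\varinjlim\cA_{x,r}$. This gives existence and uniqueness.
\end{proof}

\subsection{Eisenstein measures}

We now let $k$ and $\zeta$ vary together. Put
\[ \cG=(\OO_p^\times/\overline U)\times\Lambda^*,\qquad\cG^\times=\{(a,\beta)\in\cG:\beta\in\GL_n(\OO_{K,p})\}. \]
Functions on $\cG$ are extended by zero. For $s\geq1$, a \emph{cell of level $s$} is a subset
\[ a_0\overline U(1+p^s\OO_p)\times(\beta_0+p^s\Lambda^*) \]
of $\cG$. A function has \emph{level $s$} if it is constant on these cells.

Let $\cA_s$ be the Banach space of functions on $\cG$ given on each cell of level $s$ by a power series, with coefficients tending to $0$, in $(\N(a)-\N(a_0))/p^s$ and the coordinates of $(\beta-\beta_0)/p^s$ in a basis of $\Lambda^*$. We give it the Gauss norm. The function $\N$ is invertible in $\cA_s$. So the functions $F(a,\beta)\N(a)^k\zeta(\beta)$, with $F$ of level $s$ and $k>2n$, span a dense subspace.

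We say that $x$ \emph{admits interpolation on $\cA_s$} if there is a continuous linear form $\mu_x$ on $\cA_s$ with
\begin{equation}\label{eq:interp}
\int_\cG F(a,\beta)\,\N(a)^k\,\zeta(\beta)\,d\mu_x=D_\zeta G_{k,F}(x)
\end{equation}
for all these $F$, $k$ and $\zeta$. Such a form is unique.

\begin{thm}[Vector-weight interpolation at all primes]\label{thm:measure}
For every $B\geq1$ there is an integer $c\geq0$ such that the following holds for every normalized test object $x$ of size at most $B$.
\begin{enumerate}
\item[(a)] If $1\leq s\leq r-c$, then $x_r$ admits interpolation on $\cA_s$, and $\mu_{x_r}$ has norm at most $p^c$.
\item[(b)] If $F$ has level $s$ and is supported in $\cG^\times$, then \eqref{eq:interp} holds at $x_r$ for all $k\geq n$.
\end{enumerate}
If $x$ is canonical, then $\mu_x$ is a measure on $\cG$, bounded independently of $x$. It satisfies \eqref{eq:interp} for all locally constant $F$, in the same ranges of $k$.
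\end{thm}

\begin{proof}
(a) Let $F$ be the characteristic function of the cell of level $r$ with centre $(a_0,\beta_0)$. Put $\phi=p^{-r\delta}\phi_{F^{[r]}}$. Explicitly,
\begin{equation}\label{eq:phi}
\phi(a\cdot[1\ b])=\e_p(p^{-2r}\tr\beta_0b)\quad\text{if }a\in a_0\overline U(1+p^r\OO_p)\text{ and }b\in p^r\Lambda,
\end{equation}
and $\phi=0$ elsewhere. Put $\gamma=a_0\cdot[1\ 0]$ and $\xi=\diag(0,p^{-2r}\beta_0)$. For $\kappa\in\cK(r)$ and $b\in p^r\Lambda$,
\[ [1\ b]\kappa=\det(\kappa_{11}+b\kappa_{21})\cdot[1\ b'],\qquad b'\equiv b+\kappa_{12}\pmod{p^{2r}}, \]
and the determinant lies in $1+p^r\OO_p$. The lower right block of $J(\kappa-1)$ is $\kappa_{12}$. Hence $\phi$ has support $\overline U\gamma\cK(r)$ and frequency $\xi$ at level $r$. Since $x$ is normalized,
\[ h_x(\gamma)=\N(a_0),\qquad y_x(\xi)=p^{-2r}\beta_0. \]

For a power series $f$, define the integral of $f(\N(a),\beta)$ over the cell to be
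\begin{equation}\label{eq:def}
p^{r\delta}\,\lambda_{x,\phi}\bigl(T^{-k_0}f(T,p^{2r}y)\bigr).
\end{equation}
By Lemma \ref{lem:scale}, this equals $D_\zeta G_{k,F}(x_r)$ when $f=T^k\zeta$ and $k>2n$. Let $c_3$ be the constant of Proposition \ref{prop:kummer}. For $\zeta$ homogeneous of degree $l$, that proposition gives
\[ \bigl|p^{r\delta}\lambda_{x,\phi}\bigl((T-\N(a_0))^j\zeta(p^{2r}y-\beta_0)\bigr)\bigr|\leq c_3\,(c_3p^{-r})^{j+l}\,\|\zeta\|. \]
Also $T^{-k_0}$ has integral Taylor coefficients at the unit $\N(a_0)$. So if $r-s$ exceeds a constant, \eqref{eq:def} converges on the restriction to the cell of any element of $\cA_s$, and it has norm at most $c_3$. Summing over the cells of level $r$ proves (a).

(b) Assume that the cell lies in $\cG^\times$. Then $\cE_k(\phi)$ is defined for $k\geq n$. Put $\lambda'_x(T^j\zeta)=D_\zeta\cE_{n+j}(\phi)(x)$, so that $\lambda'_x(T^{n+1}R)=\lambda_{x,\phi}(R)$ for all polynomials $R$. We claim that
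\begin{equation}\label{eq:low}
\Bigl|\lambda'_x\Bigl((T-h_x(\gamma))^j\zeta\bigl(y-y_x(\xi)\bigr)\Bigr)\Bigr|\leq C_\phi\,(c_4p^{-r/2})^j(c_4p^r)^l\,\|\zeta\|,
\end{equation}
where $C_\phi$ may depend on $\phi$, but $c_4\geq c_3$ does not depend on $\phi$ or $r$.

As in Proposition \ref{prop:kummer}, it suffices to check this at $(\Mum\,g,e_\can,u_Y)$. There $h_0=\N(a_0\det g_{22})$, with $\det g_{22}\in\OO_p$, and $y_0=p^{-2r}g_{22}\beta_0g_{22}^*$. By Theorem \ref{thm:eis}(iii), a singular $\beta$ can occur in the $q$-expansions only if $g_{22}\beta_0g_{22}^*$ is congruent modulo $p^r\Lambda^*$ to a matrix of determinant $0$. Since $\det\beta_0$ is a unit, this forces $|h_0|\leq\rho$, where $\rho=c_5p^{-r/2}$ for a constant $c_5\geq1$.

If $|h_0|>\rho$, there are no singular terms. The computation in Proposition \ref{prop:kummer} then applies with $n$ in place of $k_0$. The factor $\N(a)^{-n}$ is bounded by $\rho^{-n}$.

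If $|h_0|\leq\rho$, it suffices to bound the value on $T^j\zeta(y-y_0)$ by $C_\phi\rho^j(c_2p^r)^l\|\zeta\|$. For $j>n$ this follows from the computation in Proposition \ref{prop:kummer}, on expanding $T^{j-n-1}$ about $h_0$. For $j\leq n$ only finitely many $q$-expansions are involved as $g$ varies. Their coefficients are bounded and supported in $y_0+p^{-r}\Lambda^*$. So the argument for \eqref{eq:cauchy} applies to them, without the factor $(\N(a)\Delta-h_0)^j$. This proves \eqref{eq:low}.

Enlarge $c$ so that $c_4p^{-r/2}<1$ whenever $r>c$. At our normalized $x$, both $\lambda'_x$ and $\lambda_{x,\phi}$ extend continuously to the polydisc with the radii in \eqref{eq:low}. The function $T$ is invertible on it, because $h_x(\gamma)$ is a unit. Hence $\lambda_{x,\phi}(T^{k-k_0}\zeta)=\lambda'_x(T^{k-n}\zeta)$ for all $k\geq n$. With Lemma \ref{lem:scale}, this proves (b).

Finally let $x$ be canonical. By Lemma \ref{lem:ord}, the objects $x_{-r}$ have size bounded independently of $x$ and $r$. Apply (a) and (b) to them. We find that $x$ admits interpolation on every $\cA_s$, with a uniform bound. For a locally polynomial function, the norm in $\cA_s$ tends to the supremum norm as $s\to\infty$. So $\mu_x$ extends to a bounded measure.
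\end{proof}

\subsection{The radius is optimal}

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] There is a constant $c'$ such that, if a normalized $x$ admits interpolation on $\cA_s$, then
\[ \max_\sigma\|\Pi_{1,\sigma}(x)\|\leq c'p^{-2s}. \]
Consequently, if $x$ is normalized and not ordinary, the largest $s$ for which $x_r$ admits interpolation on $\cA_s$ is $r+O(1)$ as $r\to\infty$.
\item[(b)] If a test object, with any frame, admits interpolation on every $\cA_s$, then it is ordinary.
\item[(c)] For a normalized $x$, a bounded measure satisfying \eqref{eq:interp} exists if and only if $x$ is canonical.
\end{enumerate}
\end{thm}

The proof compares a hypothetical $\mu_x$ with the distributions of Theorem \ref{thm:global}. We need two lemmas.

\begin{lem}\label{lem:nonzero}
Let $F_1$ be the characteristic function of $\overline U(1+p^s\OO_p)$, and let $\Psi$ be a nonzero $\Qbar$-valued Schwartz function on $\Her_n(K_p)$. Then $G_{k,F_1\otimes\Psi}\neq0$ for some $k>2n$.
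\end{lem}
\begin{proof}
For $v\in S$ choose a nonsingular $\beta_v$ with $\Phi_v(\beta_v)\neq0$, and put $\mathfrak s=\prod_{v\in S}v^{\ord_v\det\beta_v}$. By Chebotarev's theorem there is a prime $\fq$ of degree one with $\mathfrak s\fq=a\fc$ for some $a\equiv1\pmod{p^s}$. We can arrange that $\N\fq$ is prime to $p$ and to $S$.

By approximation, choose $\beta>0$ with $\Psi(\beta)\neq0$, close to $\beta_v$ for $v\in S$, and integral outside $S$ and $p$. We also require that $\det\beta$ have order $1$ at $\fq$ and order $0$ at the other primes above $\N\fq$.

By Section \ref{sec:tame}, $t(\beta,\fa)\neq0$ implies $\fa=\mathfrak s\fq'$, where $\fq'$ is integral, prime to $S$, and divides $\fd_\beta\mathfrak s^{-1}$. Among these $\fq'$, only $\fq$ has norm $\N\fq$. Moreover $t(\beta,\mathfrak s\fq)\neq0$. Indeed, up to a nonzero factor it is the product of the constant term of $P_{\beta,\fq}$ and the leading coefficients of the other $P_{\beta,v}$.

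The coefficient of $q^\beta$ in \eqref{eq:GkF} is a finite sum of exponential functions of $k$. The coefficient of $\N(a)^{k-2n}$ in it is a positive integer times $\Psi(\beta)t(\beta,\mathfrak s\fq)$. So the sum does not vanish for all $k>2n$.
\end{proof}

\begin{lem}\label{lem:H}
Put $H_x(b)=h_x([1\ b])=\prod_\sigma\det\bigl(\Pi_{2,\sigma}-\Pi_{1,\sigma}\sigma(b)\bigr)$. If $x$ admits interpolation on $\cA_s$, then $|H_x(b)-1|\leq p^{-s}$ for all $b\in p^{-s}\Lambda$.
\end{lem}
\begin{proof}
Take $\phi$ as in \eqref{eq:phi}, with $r=s$, $a_0=1$ and $\beta_0=1_n$. Put $x'=x_{-s}$. By \eqref{eq:chain},
\[ h_{x'}(a\cdot[1\ b])=\N(a)H_x(p^{-2s}b). \]
Let $\mathbb D_0$ be the disc $|T-1|\leq p^{-s}$. Write $\phi=\phi_0+\phi_1$, where $\phi_0$ is the restriction of $\phi$ to $h_{x'}^{-1}(\mathbb D_0)$. On the support of $\phi$, the condition $h_{x'}\in\mathbb D_0$ depends only on $b$. Hence $\phi_1=\phi_{F_1\otimes\Psi}$, with $F_1$ as in Lemma \ref{lem:nonzero}. If the conclusion of the lemma fails, then $\Psi\neq0$.

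Fix $\zeta$, and consider the linear form $\lambda_1(R)=\lambda_{x',\phi_1}(R(T)\zeta)$ on $\Cp[T]$. The corresponding form for $\phi$ is bounded for the supremum norm on $\mathbb D_0$, by the hypothesis and Lemma \ref{lem:scale}. So is the form for $\phi_0$, by Theorem \ref{thm:global} applied at a large level. Therefore $\lambda_1$ is bounded on $\mathbb D_0$. By Theorem \ref{thm:global} again, $\lambda_1$ is also bounded on a finite union of discs $\mathbb D_1,\ldots,\mathbb D_m$, of radius less than $p^{-s}$ and with centres $z_i\notin\mathbb D_0$.

Order the discs by increasing $|1-z_i|$, and put
\[ R_0(T)=\prod_{i=1}^m\Bigl(\frac{T-z_i}{1-z_i}\Bigr)^{n_i}. \]
On $\mathbb D_0$ the norm of $R_0-1$ is less than $1$. On $\mathbb D_i$ the $i$-th fraction has norm less than $1$, and the later ones have norm at most $1$. So if the $n_i$ increase fast enough, $R_0$ has norm less than $1$ on $\mathbb D_1,\ldots,\mathbb D_m$. Then $R_0^{p^j}$ tends to $1$ on $\mathbb D_0$ and to $0$ on the other discs. It follows that $\lambda_1(R)=\lim_j\lambda_1(RR_0^{p^j})=0$ for every $R$.

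Thus $D_\zeta\cE_k(\phi_1)(x')=0$ for all $\zeta$ and all $k>2n$. Hence $\cE_k(\phi_1)=0$ for all $k>2n$, and Lemma \ref{lem:nonzero} gives $\Psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) On polynomials of degree at most $nd$, the supremum norm on $\Lambda$ is equivalent to the coefficient norm. Apply this to $H_x(p^{-s}b)-1$, whose linear term is $-p^{-s}\sum_\sigma\tr(\Pi_{1,\sigma}\sigma(b))$. Lemma \ref{lem:H} gives the inequality. If $x$ is not ordinary, some $\Pi_{1,\sigma}(x)$ is nonzero by Lemma \ref{lem:ord}. By \eqref{eq:chain}, the inequality for $x_r$ then gives $s\leq r+O(1)$. The opposite bound is Theorem \ref{thm:measure}(a).

(b) Lemma \ref{lem:H} shows that the polynomial $H_x$ is identically $1$. So each factor $\det(\Pi_{2,\sigma}-\Pi_{1,\sigma}b)$ is a nonzero constant as a function of $b\in M_n$. This forces $\Pi_{1,\sigma}=0$, and Lemma \ref{lem:ord} applies.

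(c) One direction is Theorem \ref{thm:measure}. Conversely, suppose that a measure exists at $x=(\uA,e,u)$. By the proof of (b), replacing $u$ by the unit root splitting gives a canonical object $x'$. Write $u=u_Y$ relative to that splitting. We must show that $Y=0$.

Let $\Psi$ be the characteristic function of $\Lambda\cap\GL_n(\OO_{K,p})$, and let $F_1$ run over the locally constant functions on $\OO_p^\times/\overline U$. By Theorem \ref{thm:measure}, the Taylor series of $G_{k,F_1\otimes\Psi}$ at $x'$ is $\int F_1\N^k\,d\vartheta(X)$, where $\vartheta(X)$ is a power series whose coefficients are measures on $\OO_p^\times/\overline U$. It is nonzero by Lemma \ref{lem:nonzero}. Let $\vartheta_l$ be its nonzero homogeneous part of least degree $l$.

By hypothesis, the Taylor series at $x$ has the same form. Comparing terms of degree $l+1$ in \eqref{eq:split} gives
\[ k\,\tr(YX)\int F_1\N^k\,d\vartheta_l(X)=\int F_1\N^k\,d\vartheta'(X)\qquad(k>2n), \]
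where $\vartheta'$ has measures as coefficients and does not depend on $k$ or $F_1$. Take $k=(p-1)p^j$ and let $j\to\infty$. Then $k\to0$ and $\N^k\to1$ uniformly, so $\vartheta'=0$. Therefore $\tr(YX)\vartheta_l(X)=0$, and $Y=0$.
\end{proof}

For large $s$ these arguments use only functions supported in $\cG^\times$. So restricting to $\cG^\times$, as in \cite{Eis14}, does not produce a measure at any further point.

\subsection{CM points}

Let $\uA$ be a CM point, corresponding to $(z,g)$. It is defined over $\Qbar$ and has good reduction. Its Hodge splitting $u$ is cut out by the complex multiplication, so it is defined over $\Qbar$ as well. Let $x=(\uA,e,u)$ be normalized. Choose a frame over $\Qbar$, and write it as $\Omega_\infty e_\can$ over $\CC$ and as $\Omega_pe$ over $\Cp$.

Suppose that $x$ admits interpolation on $\cA_s$. Evaluating $D_\zeta G_{k,F}$ at the algebraic frame and using \eqref{eq:frame}, we obtain, for $\zeta$ defined over $\Qbar$,
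\[ ({\det}_\Sigma\Omega_p)^k\int_\cG F\,\N^k\,\zeta^{\Omega_p}\,d\mu_x=({\det}_\Sigma\Omega_\infty)^k\,\bigl(D_{\zeta^{\Omega_\infty}}G_{k,F}\bigr)(z,g)\ \in\Qbar. \]
On the right is the value of the $C^\infty$ vector-weight Eisenstein series. By Theorem \ref{thm:measure}, for every $s$ this formula is available at some point of each $p$-power isogeny class of CM points, with bounds independent of $s$. It holds for $k>2n$, and for $k\geq n$ when $F$ is supported in $\cG^\times$. In the same way, Theorem \ref{thm:global} interpolates the $C^\infty$ values at every CM point, with no isogeny.

\section{Remarks about the split case and the case $n=1$}\label{sec:remarks}

\subsection{Eischen's measure}\label{sec:compare}
Suppose that $p$ satisfies the hypotheses of \cite{Eis14}. Let $S$ be the set of primes dividing the tame level $\mathfrak b$ used there, and let the $\Phi_v$ be the characteristic functions of the corresponding lattices. The series of \cite[Section 3]{Eis14} are linear combinations of series attached to a Hecke character $\chi$ of $K$ of type $(k,\nu)$ and a function $\Psi$ on $\GL_n(\OO_p)$. Their Fourier coefficients are
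\[ \Psi(\beta)\,\N(\det\beta)^{k-n}\prod_{v\nmid p\infty}P_{\beta,v}\bigl(\chi_E(v)^{-1}q_v^{-k}\bigr), \]
where $\chi_E$ is the restriction of $\chi$ to $E$. By \eqref{eq:GkF} and \eqref{eq:t}, this function on $\mathcal H$ is
\[ [\OO_E^\times:U]^{-1}\sum_\fc\chi_E(\fc)\,\N\fc^{k-2n}\,G_{k,F},\qquad F(a,\beta)=\chi_{E,p}(a^{-1}\det\beta)\Psi(\beta). \]
Here $\fc$ runs over representatives of the ideal classes of $E$, and $G_{k,F}$ is formed with the ideal $\fc$. In particular the function does not depend on $\nu$. The last assertion of Theorem \ref{thm:measure} therefore recovers, on a connected component, the interpolation in \cite[Section 5]{Eis14} over its full range $k\geq n$.

\subsection{The case $n=1$}
Let $n=1$ and $E=\QQ$, so that $G=\SL_2$. Then $\cC^0$ is the set of primitive vectors in the Tate module of an elliptic curve, and $h_x$ is the Hodge--Tate map. With $\zeta=1$, Theorem \ref{thm:global} gives a distribution whose moments are Eisenstein series of weight $k\geq3$. It is the counterpart, for our tame data, of the global Eisenstein distribution of \cite{GHH25}. In this case the construction of \cite{GHH25} also gives a precise integral structure, whereas we have not tried to determine our constants.

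\end{document}
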